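# Survival and loss of the off-axis spin vortex under gravity in a $^{87}$Rb dipolar spinor Bose-Einstein condensate

Claude

*Autonomous unpublished manuscript*

**Abstract.** An optical plug can make a spin vortex the ground state of a dipolar $^{87}$Rb condensate, and numerical work indicates that an off-axis vortex survives weak gravity. The existing theory compares two trial states and depends on a short-distance cutoff. We minimize over all spinor states, without a cutoff, in the limit of a wide plug. At fixed chemical potential, we prove that the three-dimensional ground state is a spin vortex for every gravity that leaves the ring closed. For a narrow, flat ring the problem reduces to two parameters, a dipolar coupling $\kappa$ and the ratio $b$ of gravity to the value that opens the ring. The phase boundary starts as $\kappa=2.317+1.99\,b^2+O(b^4)$. For $2.318\le\kappa\le10/3$, gravity removes the vortex before the ring opens. Above a fixed coupling it cannot do so. The vortex is then the unique ground state up to the opening, and its continuation on the open arc ends at $b=\pi(1-1.779\,\kappa^{-1/3}+\cdots)$.

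## I. Introduction

Gravity is hard to remove from a spinor Bose-Einstein condensate (BEC), because a compensating magnetic gradient pulls the spin components apart. Drop towers and orbiting laboratories reduce it greatly [1,2], but they leave a residual acceleration. It is therefore useful to know how much gravity a given spin texture can tolerate.

The magnetic dipole-dipole interaction (MDDI) favors a flux-closure spin vortex [3,4]. An optical plug empties the costly vortex core and helps this texture to become the ground state of $^{87}$Rb [5]. Gravity then shifts the cloud relative to the plug and breaks the axial symmetry.

Tang and Zhang [6] studied this situation. Their numerical solutions show an off-axis spin vortex (OSV), which gives way to a nearly uniform state as gravity grows. To explain it, they compared two trial states on a one-dimensional ring and cut off the dipolar integral at the mean atomic spacing. That comparison does not identify the true minimizer, and the resulting boundary depends on the cutoff.

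Related problems arise in micromagnetism. In a thin wire the MDDI reduces to a local shape anisotropy [7]. Sheka, Kravchuk, and Gaididei [8] found the transition between the vortex and the "onion" state of a uniform ring, which supplies our zero-gravity starting point. Domain walls in a nonuniform ring or stripe are known to move toward its thin part [9,10].

Here we determine how gravity acts on the global ground state when the plug is wide. We prove that the OSV exists in three dimensions and obtain the phase boundary exactly at weak gravity and at strong coupling. We also show that gravity destroys the vortex of a closed ring only in a bounded range of couplings.

Section II sets up the model and its ring limit. Section III proves that the OSV is the ground state, Sec. IV treats the transition, and Sec. V concludes. Longer derivations are in the appendixes.

## II. Nonlocal dipolar model

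We set $\hbar$, the atomic mass, and the in-plane trap frequency to one. In cylindrical coordinates, with $\varphi=0$ pointing along the acceleration $a$, the trap of Ref. [6] is

$$
V=V_0-a\rho\cos\varphi,\qquad V_0=\tfrac12(\rho^2+\lambda^2z^2)+U_0e^{-\rho^2/\sigma^2}. \tag{1}
$$

Let $\psi$ be the spin-1 order parameter and $\mathbf f=\psi^\dagger\mathbf F\psi$ its spin density. The Fourier form of the MDDI [5,6] puts the mean-field energy at zero magnetic field into the form

$$
\mathcal E=\int d\mathbf r\Big[\tfrac12|\nabla\psi|^2+V|\psi|^2+\tfrac g2|\psi|^4+\tfrac\gamma2\big(|\psi|^4-|\mathbf f|^2\big)+2\pi c_{dd}|\mathsf P\mathbf f|^2\Big]. \tag{2}
$$

Here $\mathsf P$ projects onto gradient fields. In terms of the usual contact couplings, $\gamma=4\pi c_{dd}/3-c_2$ and $g=c_0-\gamma$. Both are positive for $^{87}$Rb, so all three interaction terms are nonnegative. The couplings stay fixed throughout, and a ground state always means a global minimizer.

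By a wide plug we mean

$$
U_0=\tfrac12\sigma^2e^{p},\qquad \sigma\to\infty,\qquad p>0\ \text{fixed}. \tag{3}
$$

The trap then has a circular valley of radius $R=\sigma\sqrt p$ and radial frequency $\omega_\rho=\sqrt{2p}$. With $s=\rho-R$, it obeys $V_0-\min V_0\ge c(s^2+z^2)$ uniformly in $\sigma$. The transverse oscillator lengths are $l_\rho=\omega_\rho^{-1/2}$ and $l_z=\lambda^{-1/2}$. The letters $c$ and $C$ denote positive constants.

Averaging $\psi$ over the cross section gives a spinor $\Psi(\varphi)$. The spin winding $w$ counts the turns of its in-plane spin around the ring, and $w=1$ is a spin vortex. The fully polarized spinor

$$
\zeta(\theta)=\big(-\tfrac i2e^{-i\theta},\ \tfrac1{\sqrt2},\ \tfrac i2e^{i\theta}\big)^T
$$

has in-plane spin at azimuth $\theta+\pi/2$. Thus $v=\varphi-\theta$ measures the departure of the spin from the tangent. Time reversal acts as $v\to v+\pi$.

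For a narrow, flat ring of $N$ atoms, Eq. (2) reduces to

$$
E[v]=\int\big[n(1-v')^2+\kappa n^2\sin^2v\big]\,d\varphi, \tag{4}
$$

where $n=(\nu+b\cos\varphi)_+$ is the Thomas-Fermi profile, $\nu$ is fixed by $\int n\,d\varphi=2\pi$, and

$$
\kappa=\frac{2c_{dd}NR}{\pi l_\rho(l_\rho+l_z)},\qquad b=\frac a{a_o},\qquad a_o=\frac{gN}{4\pi^2R^2l_\rho l_z}. \tag{5}
$$

For $b<1$ the ring is closed. Then $n=1+b\cos\varphi$ and $v(\varphi+2\pi)=v(\varphi)+2\pi(1-w)$, and we set $L=\pi$. For $b\ge1$ the cloud is an arc $|\varphi|<L$ with free ends, where

$$
n=b(\cos\varphi-\cos L),\qquad b=\frac{\pi}{\sin L-L\cos L}. \tag{6}
$$

**Result 1.** *Fix $\kappa>0$, $b\ge0$, $\epsilon>0$, and a closed arc $I$ on which $n>0$ (the whole circle if $b<1$). Choose $N$ and $a$ by Eq. (5). If $\lambda$ is large enough, and then $\sigma$ is large enough, every ground state of Eq. (2) has a fraction less than $\epsilon$ outside the lowest transverse mode. Its amplitude in that mode, normalized to $\oint|\Psi|^2\simeq2\pi$, satisfies*

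$$
\max_I\big|\Psi-e^{i\alpha}\sqrt n\,\zeta(\varphi-v)\big|<\epsilon
$$

*for a constant $\alpha$ and a minimizer $v$ of Eq. (4).*

The proof is in Appendix A. For a closed ring, the components $\Psi_1,\Psi_0,\Psi_{-1}$ therefore have phase windings $-w,0,w$. A minimizer of Eq. (4) with $w=1$ is precisely the OSV of Ref. [6].

## III. Off-axis spin vortex

Minimizers of Eq. (4) obey

$$
(n\theta')'=-\tfrac\kappa2n^2\sin2v, \tag{7}
$$

with $n\theta'=0$ at the ends of an open arc. The right side is the dipolar torque, so the spin current $n\theta'$ is not constant.

At $b=0$ the $w=1$ sector has the nondegenerate minimizer $v=0$. Perturbing it gives

$$
v=\frac{b}{1+\kappa}\sin\varphi+O(b^2),\qquad E_{w=1}=2\pi-\frac{\pi b^2}{1+\kappa}+O(b^4). \tag{8}
$$

The constant-current texture assumed in Ref. [6] is the case $\kappa\to0$.

No ground state has $w\ge2$. Otherwise there would be two nonoverlapping arcs on each of which $v$ descends between consecutive multiples of $\pi$ while staying between them. One of these arcs does not contain $\varphi=0$ in its interior, so $n$ has no interior maximum on it. Integrating by parts on either side of its density minimum gives $\int nv'\le-\pi\min n<0$. Reflecting $v$ about its initial value on that arc, and shifting the remainder by $2\pi$, changes $E$ by $4\int nv'<0$.

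We now give an explicit condition for the vortex to win.

**Result 2.** *Let $b<1$ and $\tau=(1-b^2)^{-1/2}-1$. Every ground state has $w=1$ if*

$$
\kappa>\frac{\pi^2+4\pi\sqrt\tau+\tau}{4(1-b)}. \tag{9}
$$

*Proof.* Let $\Phi$ be the odd, $\pi$-periodic function with $\Phi'(v)=1-\frac\pi2|\sin v|$. On $[0,\pi/2]$ it is concave and vanishes at both ends, and $\Phi'\le\cos v$. Hence $|\Phi|\le|\sin v|$ everywhere. We use the identity

$$
-2nv'=-2n\,[\Phi(v)]'-\pi n|\sin v|\,v'. \tag{10}
$$

Put $n_0=1-b$. By Eq. (9) we can split $\kappa=\kappa_a+\kappa_b$ with

$$
\kappa_a>\frac{(\pi+\sqrt\tau)^2}{4n_0},\qquad \kappa_b>\frac{\pi\sqrt\tau}{2n_0}.
$$

Integrate the first term of Eq. (10) by parts and apply

$$
2n'\Phi+\kappa_bn^2\sin^2v\ge-\frac{n'^2}{\kappa_bn^2},\qquad
nv'^2+\kappa_an^2\sin^2v\ge2\sqrt{\kappa_a}\,n^{3/2}|v'\sin v|.
$$

We have $\oint n'^2/n^2=\oint n''/n=2\pi\tau$. If $w\ne1$, then also $\oint|v'\sin v|\ge4$. It follows that

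$$
E-2\pi\ge4n_0\big(2\sqrt{\kappa_an_0}-\pi\big)-\frac{2\pi\tau}{\kappa_b}>0.
$$

The state $v=0$ has $E=2\pi$ and is lower. ∎

For example, $\kappa\ge7.5$ protects the vortex up to $a_o/2$, and $\kappa\ge20$ protects it up to $3a_o/4$.

The bound (9) diverges at the opening, where the winding can be changed at almost no cost in the thin part of the ring. The true threshold nevertheless stays finite.

**Result 3.** *There is a constant $\kappa_*$ such that, for $\kappa\ge\kappa_*$ and all $0\le b\le\pi$, the minimizer of Eq. (4) is unique up to time reversal. It can be chosen odd, with $|v|\le C\kappa^{-1/4}$. In particular, it is the OSV for every $a<a_o$.*

*Proof.* Let $y=L-|\varphi|$. For both closed and open profiles, $|n'|/n\le\cot(y/2)\le2/y$. Since $n(0)\ge1$, this implies $n\ge(y/\pi)^2$. Define a length $\ell$ by

$$
\kappa n_c\ell^2=1,\qquad n_c=n(L-\ell). \tag{11}
$$

Then $\ell^4\le\pi^2/\kappa$. We treat the bulk $B=\{y\ge\ell\}$ first, and then the remainder.

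The minimizer has $E\le E[0]=\int n$. Dropping its energy outside $B$ gives

$$
\int_B\big[nv'^2-2nv'+\kappa n^2\sin^2v\big]\le2\ell n_c .
$$

Insert Eq. (10), and let $m_*=\max_B|\sin v|$. On $B$ we have $n\le\kappa n^2\ell^2$. Once $2\pi^2\ell^2\le1$, it follows that

$$
\pi n|v'\sin v|\le\tfrac12nv'^2+\tfrac14\kappa n^2\sin^2v .
$$

Integration by parts gives

$$
-2\int_Bn[\Phi(v)]'\ge-4n_cm_*-\int_B\Big[\tfrac14\kappa n^2\sin^2v+\frac{4n'^2}{\kappa n^2}\Big].
$$

The integral of the last term is at most $32/(\kappa\ell)=32n_c\ell$. Altogether,

$$
\tfrac12\int_B\big[nv'^2+\kappa n^2\sin^2v\big]\le34n_c\ell+4n_cm_* .
$$

On an interval of length at least $\ell$, any function $h$ satisfies $\max h^2\le2\ell\int(h'^2+h^2/\ell^2)$. With $h=\sin v$, the left side above is therefore at least $n_cm_*^2/(4\ell)$. This gives $m_*\le23\ell$. After shifting $v$ by a multiple of $\pi$, we have $|v|\le C\ell$ on $B$.

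The remainder is one short arc if the ring is closed, and two if it is open. On each arc, the values of $\varphi$ and the boundary values of $\theta$ (modulo $2\pi$) lie in an interval $J_0$ of length $C\ell$.

Take any interval $J\supset J_0$ of length $\pi/2$. Let $\Pi$ be the $\pi$-periodic triangular wave, with slopes $\pm1$, that equals the identity on $J$. Replacing $\theta$ by $\Pi(\theta)$ on the arc preserves the boundary spins and the kinetic energy. It strictly lowers $\sin^2(\varphi-\theta)$ wherever $\theta\notin J+\pi\mathbb Z$. Indeed, with the origin placed at the left end of $J$,

$$
\sin^2(\varphi-\theta)-\sin^2(\varphi+\theta)=-\sin2\varphi\,\sin2\theta>0
$$

for $0<\varphi<\pi/2$ and $-\pi/2<\theta<0$.

A minimizer therefore stays in $J+\pi\mathbb Z$, and by continuity in $J$. Since $J$ was arbitrary, it stays in $J_0$. Thus

$$
|v|\le C\ell \tag{12}
$$

everywhere, and $w=1$ if the ring is closed.

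Finally, $E$ is strictly convex on the set $|v|<\pi/4$, which gives uniqueness. The symmetry $v(\varphi)\to-v(-\varphi)$ then makes $v$ odd. ∎

The protection of the vortex does not depend on a flat ring or on a Gaussian cross section. The next statement concerns Eq. (2) directly, with any aspect ratio and any strength of the transverse nonlinearity.

**Result 4.** *Fix $\lambda$, $p$, $\mu_0$, and $\Delta\ge0$ with*

$$
\mu_0-\Delta>\tfrac12(\omega_\rho+\lambda). \tag{13}
$$

*Set $a=\Delta/R$ and $\mu=\min V_0+\mu_0$. For large enough $\sigma$, every minimizer of $\mathcal E-\mu N$ has $w=1$. As $\sigma\to\infty$, its cross-section-averaged spin becomes fully polarized and tangential, uniformly around the ring.*

Condition (13) says that the local chemical potential at the top of the ring exceeds the transverse zero-point energy. It is exactly the condition for the ring to be closed. The proof, given in Appendix B, shows that the flux mismatch caused by gravity costs an energy that vanishes as $R\to\infty$, whereas a domain wall has a finite cost.

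## IV. Analytical results on the phase transition

At $b=0$ the competitor of the vortex is the onion state of Ref. [8]. It has $w=0$ and contains two domain walls at opposite points of the ring. The two energies cross at $\kappa_0=2.3174$, which corresponds to the critical reduced curvature $\kappa_0^{-1/2}=0.657$ found there. Gravity lowers both energies, but it lowers that of the onion more, because the walls can slide toward the thin side.

**Result 5.** *For all sufficiently small $b>0$ there is exactly one transition as $\kappa$ varies. The ground state has $w=1$ for $\kappa>\kappa_c(b)$ and $w=0$ for $\kappa<\kappa_c(b)$. The boundary is analytic, and*

$$
\kappa_c(b)=\kappa_0+\kappa_2b^2+O(b^4),\qquad \kappa_2\simeq1.99. \tag{14}
$$

*On the boundary, the net magnetization of the $w=0$ state is perpendicular to gravity.*

Appendix C gives the proof and an exact expression for $\kappa_2$. Just above $\kappa_0$, the critical gravity is therefore

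$$
a_c\simeq0.71\,a_o\sqrt{\kappa-\kappa_0}, \tag{15}
$$

with no adjustable cutoff.

The orientation differs from that stated in Ref. [6], where the uniform state is taken to point along gravity. A uniform spin in Eq. (4) has

$$
E=\pi\kappa\big(1+\tfrac12b^2-\tfrac14b^2\cos2\theta\big),
$$

which is also least in the perpendicular direction $\theta=0$. Equation (A2) of Ref. [6] is in fact minimized by the same orientation.

To go beyond weak gravity, we separate $v$ into an odd and an even part, $v(\pm\varphi)=d(\varphi)\pm r(\varphi)$ for $0\le\varphi\le L$. This assumes no symmetry of the state. The energy becomes

$$
E=\int_0^L\big[2n(1-r')^2+2nd'^2+\kappa n^2(1-\cos2r\cos2d)\big]d\varphi . \tag{16}
$$

Here $r(0)=0$, and $r(\pi)=\pi(1-w)$ for a closed ring. The current $j=n(1-r')$ of a minimizer satisfies

$$
j'=-\tfrac\kappa2n^2\sin2r\cos2d. \tag{17}
$$

Two bounds follow for $b>0$.

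(i) A ground state has $r\ge0$ if $w=1$ or if the ring is open. Otherwise, replacing $r$ by $|r|$ would change $E$ by $4\int_0^L n'(|r|-r)<0$.

(ii) A closed-ring ground state with $w=1$ has $r<\pi/2$. Otherwise, let $\varphi_*$ be the last point where $r=\pi/2$. Replacing $r$ by $\pi-r$ beyond it gives a $w=0$ state and changes $E$ by

$$
8\int_{\varphi_*}^\pi nr'=-4\pi n(\pi)-8\int_{\varphi_*}^\pi n'\big(r-\tfrac\pi2\big)<0 .
$$

**Result 6.** *If $\kappa\le10/3$, no ground state has $w=1$ when $b<1$ is close enough to $1$. Hence, for $\kappa_0<\kappa\le10/3$, gravity drives a discontinuous transition out of the OSV at some $a_c$ with $0<a_c<a_o$.*

*Proof.* Suppose there are $w=1$ ground states along a sequence $b\uparrow1$. By (i) and (ii), $0\le r<\pi/2$. Equation (17) then gives

$$
j'\ge-\tfrac\kappa2n^2S(r),\qquad S(r)=\sin\big(\min\{2r,\tfrac\pi2\}\big), \tag{18}
$$

where $S$ is nondecreasing.

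We have $|j'|\le2\kappa$, and $j=n$ at any point where $r'=0$. A subsequence of $j$ therefore converges uniformly, and $r$ converges locally on $[0,\pi)$. The limit satisfies Eq. (18) with $n=1+\cos\varphi$. Since $r$ is bounded and $1/n$ is not integrable at $\pi$, we must have $j(\pi)=0$. Then $j/n$ is bounded, so $r$ extends continuously to $\pi$, with $r(\pi)\le\pi/2$.

We compare $r$ with $r_*=(\varphi-\sin\varphi)/2$, whose current is $n^2/2$. With $t=\tan(\varphi/2)$, we claim that

$$
S(r_*)<\tfrac35t\qquad(0<\varphi<\pi). \tag{19}
$$

To see this, note that $d(2r_*)/dt=4t^2/(1+t^2)^2$, and consider three ranges.

- For $t\le1$, $2r_*$ is convex in $t$, so $2r_*\le(\pi/2-1)t<3t/5$.
- For $1\le t\le5/3$, we have $2r_*<\pi/2$, and $\sin2r_*$ is concave in $t$. It lies below its tangent at $t=4/3$, and hence below $0.011+0.577t<3t/5$.
- For $t>5/3$, we have $S\le1<3t/5$.

The difference $h=r_*-r$ satisfies $nh'=j-n^2/2$, and therefore

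$$
(nh')'\ge n^2\big[t-\tfrac\kappa2S(r)\big].
$$

The right side is positive near $\pi$, where $nh'$ tends to zero. So $h'<0$ just below $\pi$. Since $h(0)=0\le h(\pi)$, $h$ has a positive interior maximum. Near that maximum $S(r)\le S(r_*)$, and Eq. (19) gives $(nh')'>0$ for $\kappa\le10/3$. This is a contradiction.

For $\kappa>\kappa_0$ the ground state has $w=1$ at small $b$. The minimum energy in each sector is continuous in $b$, so ground states with different windings coexist at an intermediate value. ∎

By Result 1, both sides of this transition occur in the three-dimensional problem. This is the ordering $a_c<a_o$ observed numerically in Ref. [6]. Result 3 shows that it ceases at strong coupling.

After the ring has opened, the spin turns along the cloud through the angle

$$
\Theta=\theta(L)-\theta(-L)=2[L-r(L)].
$$

Closing the texture across the gap by the shorter rotation gives $w=1$ precisely when $\pi<\Theta<3\pi$. We use this as the continuation of the vortex criterion.

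**Result 7.** *For every $\kappa$, we have $\Theta\le\pi$ when $b\ge\pi$. As $\kappa\to\infty$, the vortex criterion holds for $1\le b<b_c$ and fails for $b>b_c$, up to the stated error in*

$$
b_c=\pi\big[1-A\kappa^{-1/3}+o(\kappa^{-1/3})\big],\qquad A=\frac{\pi^{2/3}\,\Gamma(1/3)^2}{2\cdot3^{4/3}}=1.779. \tag{20}
$$

*Proof.* By (i), $\Theta\le2L$. By Eq. (6), $L\le\pi/2$ when $b\ge\pi$. This proves the first statement.

For large $\kappa$ and $1\le b\le\pi$, Result 3 gives $\Theta=2[L-v(L)]$ with $v(L)\to0$. Thus $\Theta-\pi$ can change sign only as $L\to\pi/2$. There the edge slope $\beta=b\sin L$ tends to $\pi$, and the length in Eq. (11) is of order $\ell_0=(\kappa\beta)^{-1/3}$.

Put $\varphi=L-\ell_0x$, $v=\ell_0U(x)$, and $n=\beta\ell_0\hat n(x)$. Then $\hat n\to x$, and $U$ is bounded by Eq. (12). Equation (7) with its free-end condition becomes

$$
1+U'(x)=\frac1{\hat n(x)}\int_0^x\hat n^2\,\frac{\sin2\ell_0U}{2\ell_0}\,dx'.
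$$

So $U'$ is locally bounded, including at $x=0$. Every subsequential limit is a bounded solution of

$$
-(xU')'+x^2U=1.
$$

Multiply this by the homogeneous solution $K_0(\frac23x^{3/2})$ and integrate by parts. The only boundary term is $\frac32U(0)$. Using $\int_0^\infty t^{-1/3}K_0(t)\,dt=2^{-4/3}\Gamma(1/3)^2$, we find

$$
U(0)=\tfrac23\int_0^\infty K_0\big(\tfrac23x^{3/2}\big)dx=3^{-4/3}\,\Gamma(1/3)^2 .
$$

Hence $\Theta-\pi=2(L-\pi/2)-2U(0)(\pi\kappa)^{-1/3}[1+o(1)]$. Equation (6) gives $b\simeq\pi[1-\frac\pi2(L-\frac\pi2)]$, and Eq. (20) follows. ∎

## V. Conclusions

With a wide plug, the spin vortex is the global mean-field ground state under gravity. At a fixed cross section and large radius, it survives every acceleration that leaves the ring closed. In a narrow, flat ring, the critical gravity rises from zero according to Eq. (15). It lies below the opening gravity for $\kappa_0<\kappa\le10/3$, and it tends to $\pi$ times the opening gravity at strong coupling when the vortex is continued onto the open arc.

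These results have the following limits.

- The three-dimensional statements are asymptotic in the plug width. They do not give numerical values for the moderately wide plugs simulated in Ref. [6].
- We have not estimated $\kappa_*$, although Eq. (9) is explicit for each $b<1$. Nor have we shown that the boundary is a single monotonic curve at intermediate coupling.
- Result 4 fixes the spin winding but does not address a phase winding common to all three components.
- Result 7 concerns the texture of the cloud and not the exponentially small tail in the gap.

## Appendix A: Derivation of Eq. (4)

The reduction of the MDDI follows the thin-wire idea of Ref. [7]. We take the two limits in turn.

**Wide plug at fixed $\lambda$.** In this limit $NR$ and $aR^3$ are fixed. Let $H_\perp$ be the operator $-\frac12\nabla^2+V_0$ without its angular derivatives. Let $\chi_R$ be its ground state, with eigenvalue $e_R$, normalized in the measure $(\rho/R)\,d\rho\,dz$. By the harmonic approximation [11], the spectral gap stays bounded below, $\chi_R$ decays exponentially, and

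$$
\chi_R\to\chi=(\pi l_\rho l_z)^{-1/2}e^{-s^2/2l_\rho^2-z^2/2l_z^2}.
$$

Write $\psi=(N/2\pi R)^{1/2}u$ and $u=\chi_R\Psi(\varphi)+u_\perp$, with $u_\perp$ orthogonal to $\chi_R$ at each angle. Consider the rescaled energy $8\pi R^2(\mathcal E/N-e_R)$. It is the sum of

- the transverse term $4R^2\langle u_\perp,(H_\perp-e_R)u_\perp\rangle$,
- the angular term $2\|(R/\rho)\partial_\varphi u\|^2$,
- the gravity term $-4aR^3\langle u,(\rho/R)\cos\varphi\,u\rangle$,
- nonnegative interaction terms.

The trial states $\chi_R\Psi$ have bounded rescaled energy. We cut them off near the axis, at an exponentially small cost.

The gravity term is bounded by $C(1+R^{-1}\langle u,|s|u\rangle)$, and confinement gives $\langle u,s^2u\rangle\le C[1+\langle u_\perp,(H_\perp-e_R)u_\perp\rangle]$. For a ground state the transverse term is therefore bounded, and $\|u_\perp\|=O(1/R)$. The Cauchy-Schwarz inequality gives

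$$
\oint|\Psi'|^2\le[1+o(1)]\,\|(R/\rho)\partial_\varphi u\|^2 .
$$

Along a subsequence, $\Psi$ thus converges uniformly and $u\to\chi\Psi$ in $L^2$.

The gravity term converges. The angular term is lower semicontinuous, and so are the contact terms, by Fatou's lemma. For the MDDI we use

$$
\|\mathsf P\mathbf f\|^2=\sup_\Xi\int\big(2\mathbf f\cdot\nabla\Xi-|\nabla\Xi|^2\big)=\inf_{\mathbf A}\|\mathbf f-\nabla\times\mathbf A\|^2 .
$$

Take $\Xi$ and the cylindrical components of $\mathbf A$ to be fixed smooth functions of $(\varphi,s,z)$, compactly supported in $(s,z)$. Angular derivatives and curvature terms are then $O(1/R)$.

The supremum bounds the limit from below by the two-dimensional gradient projection of $(f_\rho,f_z)$ in each cross section. The curl tends to

$$
(-\partial_zA_\varphi,\ \partial_zA_\rho-\partial_sA_z,\ \partial_sA_\varphi).
$$

Such fields are dense among fields with divergence-free transverse part and arbitrary azimuthal part. So the infimum gives the same value as an upper bound for smooth trial states.

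With $\mathbf S=\Psi^\dagger\mathbf F\Psi$, the Gaussian integral of $|\mathsf P\mathbf f|^2$ over a cross section is

$$
\frac1{2\pi l_\rho l_z}\,\frac{l_zS_\rho^2+l_\rho S_z^2}{l_\rho+l_z}.
$$

The limit $\Psi$ therefore minimizes, subject to $\oint|\Psi|^2=2\pi$,

$$
\mathcal F=\oint\Big[2|\Psi'|^2+G\big(\tfrac12|\Psi|^4-b\cos\varphi\,|\Psi|^2\big)+\tfrac{G_s}2\big(|\Psi|^4-|\mathbf S|^2\big)+\kappa S_\rho^2+\kappa_zS_z^2\Big],
$$

where

$$
G=\frac{g\kappa}{2\pi c_{dd}}\Big(1+\frac{l_\rho}{l_z}\Big),\qquad G_s=\frac\gamma gG,\qquad \kappa_z=\frac{l_\rho}{l_z}\kappa .
$$

**Flat ring.** As $\lambda\to\infty$, the coefficients $G$, $G_s$, and $\kappa_z$ all diverge. Let $\eta>0$ be the normalized minimizer of the scalar part of $\mathcal F$. Up to a constant, that part is

$$
\oint\big[2\eta'^2+\tfrac G2(\eta^2-n)^2+G(\nu+b\cos\varphi)_-\,\eta^2\big],
$$

where $(\cdot)_-\ge0$ is the negative part.

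The trial density $(n+G^{-1})/(1+G^{-1})$ bounds this expression by $C\ln G$. Hence $\|\eta^2-n\|_2^2=O(G^{-1}\ln G)$ and $\|(\eta^2-n)'\|_2=O(\ln G)$. By interpolation, $\eta^2\to n$ uniformly.

Now put $\Psi=\eta u$ and $\mathbf m=u^\dagger\mathbf Fu$. The equation for $\eta$ yields the splitting of Lassoued and Mironescu [12]. The excess of $\mathcal F$ over its scalar minimum is

$$
\oint\Big[2\eta^2|u'|^2+\eta^4\Big\{\tfrac G2(|u|^2-1)^2+\tfrac{G_s}2(|u|^4-|\mathbf m|^2)+\kappa m_\rho^2+\kappa_zm_z^2\Big\}\Big].
$$

The states $u=\zeta(\theta)$ show that the excess is at most $\min E+o(1)$. For $b>1$ we extend $\theta$ smoothly through the gap. For $b=1$ we close it over a length $\delta$, at a cost $O(\delta)$.

On each closed arc where $n>0$, a minimizing $u$ is then bounded in $H^1$ and converges uniformly along a subsequence. The divergent coefficients force $|u|=|\mathbf m|=1$ and $m_z=0$ in the limit. So the limit is $e^{i\alpha(\varphi)}\zeta(\theta)$, for which $2|u'|^2=2\alpha'^2+\theta'^2$ and $m_\rho=\sin v$.

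Lower semicontinuity gives $E[v]+2\int n\alpha'^2\le\min E$. Thus $\alpha$ is constant and $v$ minimizes $E$. This proves Result 1.

## Appendix B: Proof of Result 4

For each angle, let $\eta(\varphi,s,z)>0$ minimize the cross-section energy

$$
T_\varphi[\eta]=\int\Big[\tfrac12|\nabla_\perp\eta|^2+(V-\mu)\eta^2+\tfrac g2\eta^4\Big]\frac\rho R\,d\rho\,dz .
$$

By Eq. (13), the linear part has a negative eigenvalue for large $R$ and all $\varphi$. The minimizer is therefore nonzero, and it is unique by convexity in the density [13].

As $R\to\infty$,

$$
V-\mu\to\tfrac12(\omega_\rho^2s^2+\lambda^2z^2)-\mu_0-\Delta\cos\varphi ,
$$

with the uniform lower bound $V-\mu\ge c(s^2+z^2)-C$. Compactness and uniqueness imply that $\eta$ converges, uniformly in $\varphi$, to the positive minimizer $\eta_\infty$ of the limiting problem. Its exponential decay is uniform as well.

The operator $-\frac12\nabla_\perp^2+V-\mu+g\eta^2$ has ground state $\eta$, with eigenvalue zero and a uniform gap. Adding $2g\eta^2$ gives an operator $\mathcal L\ge c>0$. Differentiating the equation for $\eta$ gives $\mathcal L\,\partial_\varphi\eta=-\eta\,\partial_\varphi V$. Hence $\partial_\varphi\eta$ is bounded in $L^2$ of the cross section.

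Define the excess $X=\mathcal E-\mu N-R\oint T_\varphi[\eta]\,d\varphi$, and test it on $\eta\,\zeta(\varphi)$, cut off near the axis. The angular kinetic energy is $O(1/R)$, and the $\gamma$ term vanishes. The spin density $\mathbf f=\eta^2\mathbf e_\varphi$ has divergence $2\eta\,\partial_\varphi\eta/\rho$. The Sobolev and Hölder inequalities then give

$$
\|\mathsf P\mathbf f\|_2^2\le C\|\nabla\cdot\mathbf f\|_{6/5}^2\le C\big(R\cdot R^{-6/5}\big)^{5/3}=CR^{-1/3}.
$$

So every minimizer has $X\le CR^{-1/3}$. Writing it as $\psi=\eta u$ and splitting as in Appendix A, we obtain

$$
X=\int d\mathbf r\Big[\tfrac12\eta^2|\nabla_\perp u|^2+\tfrac g2\eta^4(|u|^2-1)^2+\frac{|\partial_\varphi\psi|^2}{2\rho^2}+\tfrac\gamma2(|\psi|^4-|\mathbf f|^2)+2\pi c_{dd}|\mathsf P\mathbf f|^2\Big].
$$

Each term is nonnegative, so each integral tends to zero.

Take any sequence of points on the circle $\rho=R$, $z=0$, and use the local frame at each point. On bounded sets, $\psi$ is bounded in $H^1$. A subsequence therefore converges locally in $L^4$.

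The first three terms of $X$ show that the limit is $\eta_\infty u_0$, with $u_0$ a constant unit spinor. The fourth shows that its spin $\mathbf m_0$ has unit length. Since $\nabla\cdot\mathbf f=\nabla\cdot\mathsf P\mathbf f$, the last term gives $\mathbf m_0\cdot\nabla\eta_\infty^2=0$. The profile $\eta_\infty$ decays in every transverse direction, so $\mathbf m_0=\pm\mathbf e_\varphi$.

Define $\Psi$ by averaging $\psi$ against a fixed nonnegative bump function of $(s,z)$. It is locally bounded in $H^1$ as a function of arc length, so it converges uniformly on bounded arcs. Because the sequence of points was arbitrary, the spin of $\Psi/|\Psi|$ is uniformly close to $\pm\mathbf e_\varphi$ around the whole ring. Continuity fixes one sign, and $w=1$.

## Appendix C: Derivation of Eq. (14)

**Zero gravity.** At $b=0$ we have $E\ge2\pi w^2$, with equality only for the tangential vortex. The $w=0$ minimizers solve $v''=\frac\kappa2\sin2v$ and advance by $2\pi$ per turn. The period of a rotating pendulum is strictly monotonic in its energy, so they are the translates of one solution $v_0$ [8]. It satisfies

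$$
v_0'^2=D+\kappa\sin^2v_0,\qquad v_0(\varphi+\pi)=v_0(\varphi)+\pi .
$$

Let $\varphi_w$ be the position of a wall, where $v_0=\pi/2$, and put $\xi=\varphi-\varphi_w$. In terms of the elliptic nome $q$, the standard series for $\mathrm{dn}$ and $\mathrm{dn}^2$ [14] give $\kappa=\vartheta_2^4(q)$, $D=\vartheta_4^4(q)$, and

$$
v_0'=1+\sum_{k\ge1}\alpha_k\cos2k\xi,\qquad \alpha_k=\frac{4q^k}{1+q^{2k}},
$$

$$
v_0'^2=\sum_{k\ge0}\beta_k\cos2k\xi,\qquad \beta_0=1+\tfrac12\sum_{k\ge1}\alpha_k^2,\qquad \beta_{k\ge1}=\frac{8kq^k}{1-q^{2k}} .
$$

The energy $2\pi(2\beta_0-D-1)$ increases strictly with $\kappa$, with slope $\oint\sin^2v_0=2\pi(\beta_0-D)/\kappa$. It equals $2\pi$ when $D=\sum\alpha_k^2$. This condition gives

$$
q=0.13477,\qquad \kappa_0=2.3174,\qquad D=0.2857,\qquad \beta_0=1.1429 .
$$

For any $v$, the energy at tilt $b$ lies between $(1-b)^2$ and $(1+b)^2$ times its value at $b=0$. For small $b$, the winding of the ground state can therefore change only near $\kappa_0$, and only between $w=0$ and $w=1$.

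**Second order in $b$.** The Hessian $-\partial_\varphi^2+\kappa\cos2v_0$ has the positive zero mode $v_0'$, so it is positive on the complement of that mode. The implicit function theorem then reduces the $w=0$ energy to an analytic function of $(\varphi_w,\kappa,b)$. This function is even in $b$, because a rotation by $\pi$ reverses $b$ and maps $v_0$ to $v_0+\pi$.

With $v=v_0+bh$, the coefficient of $b^2$ is

$$
\oint\Big\{h'^2+\kappa h^2\cos2v_0+2h\big[v_0''\cos\varphi+(v_0'-1)\sin\varphi\big]+\kappa\cos^2\varphi\,\sin^2v_0\Big\}.
$$

Put $W=\frac32v_0'^2-v_0'$, and define $Y$ by $Y'=W\sin\varphi$ and $Y(\varphi+\pi)=-Y(\varphi)$. Substitute $h=v_0'(\frac12\sin\varphi+Z)$ and integrate by parts. The terms containing $Z$ reduce to $\oint(v_0'^2Z'^2-2YZ')$. They are minimized by $Z'=Y/v_0'^2$, which has zero mean as required. The minimum coefficient is

$$
e(\varphi_w)=\oint\Big[\big(\tfrac34v_0'^2-D\big)\cos^2\varphi+W\sin^2\varphi-\frac{Y^2}{v_0'^2}\Big]. \tag{C1}
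$$

This is a quadratic form in $(\cos\varphi_w,\sin\varphi_w)$. By reflection symmetry it equals $e(0)\cos^2\varphi_w+e(\pi/2)\sin^2\varphi_w$.

**Evaluation.** At $\kappa_0$ the series above give the following coefficients of $\cos2k\xi$.

| $k$ | 0 | 1 | 2 | 3 | 4 | 5 |
|---|---|---|---|---|---|---|
| $v_0'^2$ | 1.1429 | 1.0981 | 0.2907 | 0.0587 | 0.0106 | 0.0018 |
| $W$ | 0.7143 | 1.1177 | 0.3634 | 0.0783 | 0.0145 | 0.0025 |

For $\varphi_w=0$, the first two terms of Eq. (C1) are $0.983\pi$ and $0.155\pi$. Also $|Y|<0.32$ and $v_0'^2\ge D$, so the third is less than $0.72\pi$ in magnitude. Hence $e(0)>0$.

For $\varphi_w=\pi/2$, the first two terms are $0.160\pi$ and $1.273\pi$, and

$$
Y=1.2731\sin\xi+0.2469\sin3\xi+0.0442\sin5\xi+0.0066\sin7\xi+0.0009\sin9\xi+\cdots .
$$

The identity $v_0'^2(\xi)\,v_0'^2(\xi+\pi/2)=D(D+\kappa)$ turns the third term into a product of Fourier series, and gives $\oint Y^2/v_0'^2=3.209\pi$. Hence $e(\pi/2)=-1.776\pi$.

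The minimum at $\varphi_w=\pi/2$ is thus nondegenerate, and reflection symmetry keeps it there for small $b$. The corresponding state has odd $\theta$, so its net spin is perpendicular to gravity.

Finally, we equate its energy to that in Eq. (8). The energy difference has slope $2\pi(\beta_0-D)/\kappa_0=0.740\pi>0$ in $\kappa$, so there is a unique analytic boundary. Its coefficient is

$$
\kappa_2=\frac{\kappa_0}{2\pi(\beta_0-D)}\Big[-e(\pi/2)-\frac{\pi}{1+\kappa_0}\Big]=\frac{1.776-0.301}{0.740}\simeq1.99 .
$$

This proves Result 5.
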